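\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{\bf What Each Query Buys:\\ Tight Distortion Bounds in Voting for Every Query Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A voting rule that sees only rankings may elect an alternative of low social welfare, and its worst-case loss is called its \emph{distortion}. In 2019, Amanatidis, Birmpas, Filos-Ratsikas and Voudouris proposed to reduce this loss by asking every agent for a few of her numerical values. With $m$ alternatives and $k$ queries per agent, the optimal distortion has since been found for constant $k$, and $\Theta(\log m)$ queries have been shown to be necessary and sufficient for constant distortion. We determine the entire trade-off: for all $1\le k<m$, the optimal distortion of deterministic mechanisms is $1+\Theta\big((2m/k)^{1/k}-1\big)$, with absolute implied constants. In particular, it is $\Theta(m^{1/k})$ for every $k$, and distortion $1+\varepsilon$ takes $\Theta(\varepsilon^{-1}\log(2\varepsilon m))$ queries for every $\varepsilon\in[1/m,1]$. For unit-sum valuations, we also reduce the number of comparison queries needed for constant distortion from $O(\log^2m)$ to the optimal $\Theta(\log m)$.
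\end{abstract}

\section{Introduction}

In utilitarian social choice, $n$ agents have numerical values for $m$ alternatives, and one wishes to elect an alternative of large \emph{social welfare}, that is, of large total value. Since numbers are hard to report, the agents usually submit only rankings. The \emph{distortion} of a mechanism, introduced by Procaccia and Rosenschein~\cite{PR06}, is the largest factor by which the welfare of its winner can fall short of the optimum.

Amanatidis, Birmpas, Filos-Ratsikas and Voudouris~\cite{ABFV21} allowed the mechanism to supplement the rankings with a limited number of queries to each agent. Their main theorem gives distortion $O(m^{1/(j+1)})$ with $O(j\log m)$ queries, and hence constant distortion with $O(\log^2 m)$ queries. Two points of the trade-off have been settled since. For a constant number $k$ of queries the optimal distortion is $\Theta(m^{1/k})$, with constants that depend on $k$~\cite{ABFV24,ES25}. For constant distortion the optimal number of queries is $\Theta(\log m)$, with constants that depend on the distortion~\cite{CF24,AFV26}. Here we find the whole curve.

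\subsection{Our Contributions}

\subsubsection*{Query Model}
We use the two kinds of queries of~\cite{ABFV21}. A \emph{value query} reveals one value of one agent. A \emph{comparison query} reveals only whether one of her values is at least a chosen multiple of another. Let $\D(m,k)$ be the optimal distortion of deterministic mechanisms that ask each agent at most $k$ value queries, when there are $m$ alternatives and the values are arbitrary non-negative numbers. Clearly $\D(m,k)=1$ for $k\ge m$.

\subsubsection*{Results and Techniques}

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that, for all integers $1\le k<m$,
\[
c_1\Big((2m/k)^{1/k}-1\Big)\;\le\;\D(m,k)-1\;\le\;c_2\Big((2m/k)^{1/k}-1\Big).
\]
\end{theorem}

Theorem~\ref{thm:main} says two things. First, $\D(m,k)=\Theta(m^{1/k})$ uniformly in $k$. This removes the factor $k$ from the upper bound $O(km^{1/k})$ of Ebadian and Shah~\cite{ES25}, and triples the exponent in the lower bound $\frac18m^{1/(3k)}$ of Caragiannis and Fehrs~\cite{CF24}. Second, $\D(m,k)=1+\Theta(\log(2m/k)/k)$ for $\log m\le k<m$. Thus, for $1/m\le\varepsilon\le1$, distortion $1+\varepsilon$ takes $\Theta(\varepsilon^{-1}\log(2\varepsilon m))$ queries. For constant $\varepsilon$, the upper bound in this last statement is the recent theorem of Amanatidis, Filos-Ratsikas and Voudouris~\cite{AFV26}. Table~\ref{tab} summarizes the comparison.

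Our mechanisms (Sections~\ref{sec:warm} and~\ref{sec:upper}) interview the agents one after another. They keep a distribution over the alternatives that favors those whose welfare is poorly known, and query each agent at geometrically spaced quantiles of this distribution. For small $k$ the difficulty is that not even one query may be wasted, as $m^{1/(k-1)}$ is far larger than $m^{1/k}$. We therefore leave out the first quantile, and decide from the other answers how to spend the query saved.

The main lower bound (Section~\ref{sec:lower}) uses an adversary who lowers her answers wherever the queries crowd together. We show that a mechanism can make her do so often only by spacing its queries irregularly, which is costly in itself.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Quantity} & \textbf{Earlier bounds} & \textbf{This paper}\\ \hline
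Distortion with $k$ value queries & $O(km^{1/k})$ \cite{ES25}, $\Omega(m^{1/(3k)})$ \cite{CF24}, & $\Theta(m^{1/k})$\\
 & $\Omega(m^{1/k})$ for constant $k$ \cite{ABFV24} & for all $k$\\ \hline
Value queries for distortion $1+\varepsilon$ & $\Theta(\log m)$ for constant $\varepsilon$ \cite{CF24,AFV26} & $\Theta(\varepsilon^{-1}\log(2\varepsilon m))$\\
 & & for $1/m\le\varepsilon\le1$\\ \hline
Comparison queries for constant & $O(\log^2m)$ \cite{ABFV21} & $\Theta(\log m)$\\
distortion (unit-sum values) & & \\ \hline
\end{tabular}
\caption{Bounds for deterministic mechanisms. Queries are counted per agent.}\label{tab}
\end{table}

\begin{remark}[Scope]
As in~\cite{ABFV21}, the worst case is taken over all numbers of agents. The instance behind Theorem~\ref{thm:lower} has $m^{O(\log m)}$ of them. We have not tried to optimize constants.
\end{remark}

\subsection{Related Work}

The closest work is~\cite{AFV26}. Its voting mechanism keeps two scores for each alternative, a lower bound on its welfare and a measure of uncertainty. It turns these scores into weights that guide searches in the rankings, and is analyzed by a potential function. Our mechanisms share this outline, and our potential is the standard one of the multiplicative weights method~\cite{AHK12}. The same paper removes the factor $k$ from the bound of~\cite{ES25} for one-sided matching, by a greedy argument specific to matchings, and characterizes randomized mechanisms for that problem.

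We also use the approximately stable committees of Jiang, Munagala and Wang~\cite{JMW20}. They were brought to this problem by Amanatidis et al.~\cite{ABFV24}, and Ebadian and Shah~\cite{ES25} weight the agents by their revealed values, as we do. Their mechanism uses one committee per round and pays $O(m^{1/k})$ for each, whereas ours uses a single committee. Finally, two ideas come from~\cite{ABFV21}: recovering an agent's scale from the unit-sum condition (Section~\ref{sec:comp}), and tree-shaped profiles (Theorem~\ref{thm:tree}).

\section{The Model}

There is a set $N=\{1,\dots,n\}$ of agents and a set $A$ of $m\ge2$ alternatives. Agent $i$ has a value $v_{ix}\ge0$ for each $x\in A$, and a strict ranking $\succ_i$ such that $x\succ_iy$ implies $v_{ix}\ge v_{iy}$. We write $v_i(p)$ for her value at position $p$, where position $1$ is the top, and put $v_i(m+1)=0$. Values are \emph{unit-sum} if $\sum_xv_{ix}=1$ for all $i$; we assume this only where we say so. The social welfare of $x$ is $\SW(x)=\sum_iv_{ix}$.

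\begin{definition}
A value query $(i,x)$ returns $v_{ix}$. A comparison query $(i,x,y,d)$ tells whether $v_{ix}\ge d\,v_{iy}$. A \emph{mechanism} reads the rankings, makes queries adaptively and deterministically, and elects an alternative $a$. Its \emph{distortion} is the supremum of $\max_x\SW(x)/\SW(a)$ over all instances with $m$ alternatives, where $0/0=1$.
\end{definition}

\begin{definition}
At any moment, $U_i(x)$ is the answer of agent $i$ at the nearest queried position at or above $x$ ($\infty$ if there is none). Likewise, $L_i(x)$ is her answer at the nearest queried position at or below $x$ ($0$ if there is none). Put $G_i=U_i-L_i$. The \emph{certified welfare} of $x$ is $L(x)=\sum_iL_i(x)$.
\end{definition}

The certified welfare never decreases, and at all times
\begin{equation}\label{eq:sandwich}
L(x)\le\SW(x)\le L(x)+\sum_iG_i(x).
\end{equation}

Suppose that agent $i$ has been queried at position $1$. A \emph{gap} is a maximal non-empty set $I$ of consecutive unqueried positions, and $p_I$ is the position just above it. The functions $U_i$ and $L_i$ take constant values $U_I$ and $L_I$ on $I$, and the \emph{drop} of $I$ is $\Delta_I=U_I-L_I$. The open intervals $(L_I,U_I)$ of different gaps are disjoint.

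\section{Warm-Up: Querying One Agent at a Time}\label{sec:warm}

Both of our mechanisms interview the agents in the order $1,\dots,n$. The interview of agent $i$ produces a \emph{score} $\xi_i:A\to\mathbb R$, and is guided by the probability distribution
\begin{equation}\label{eq:mu}
\mu_i(x)\;\propto\;\exp\Big(\sum_{j<i}\xi_j(x)\Big).
\end{equation}

\begin{lemma}\label{lem:pot}
If $\E_{x\sim\mu_i}\,e^{\xi_i(x)}\le1+s_i$ for all $i$, then $\sum_x\exp\big(\sum_i\xi_i(x)\big)\le m\exp\big(\sum_is_i\big)$.
\end{lemma}
\begin{proof}
The sum $\sum_x\exp(\sum_{j\le i}\xi_j(x))$ equals $m$ for $i=0$. Agent $i$ multiplies it by $\E_{\mu_i}e^{\xi_i}\le e^{s_i}$.
\end{proof}

Now fix an agent $i$ who has been queried at position $1$, and a distribution $\mu$ on $A$. We identify alternatives with their positions in her ranking. Let $F(p)$ be the measure of her first $p$ positions. For $0<\alpha\le1$, her \emph{$\alpha$-quantile} is the first position $p$ with $F(p)\ge\alpha$.

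\begin{lemma}\label{lem:layer}
If $\psi$ is non-decreasing and $\psi(0)=0$, then
\[
\sum_{\text{gaps }I}F(p_I)\big(\psi(U_I)-\psi(L_I)\big)\le\E_{x\sim\mu}\,\psi(L_i(x)).
\]
\end{lemma}
\begin{proof}
On the left, the coefficient of $\mu(x)$ is the sum of $\psi(U_I)-\psi(L_I)$ over the gaps with $p_I$ at or below $x$. The intervals $(L_I,U_I)$ of these gaps are disjoint and lie in $[0,L_i(x)]$.
\end{proof}

Gaps with a large drop are dangerous for an exponential potential. The following procedure, with a parameter $\eta>0$, makes them exponentially light.

\begin{quote}
\textbf{Procedure} \textsc{Refine}$(i,\mu,\eta)$. Call the current gaps \emph{roots} and give them depth $0$. While some gap $I$ of depth $d_I$ has $4\eta\Delta_I>d_I+1$, query a position of $I$ that leaves measure at most $\mu(I)/2$ on each side within $I$. Give the (at most two) resulting gaps depth $d_I+1$.
\end{quote}

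\begin{lemma}\label{lem:refine}
Let $B>0$ and $v_i(1)\le B$. Then \textsc{Refine} makes fewer than $4\eta B$ queries. Afterwards, each gap $I$ and the root $I_0$ containing it satisfy
\[
\mu(I)\big(e^{\eta\Delta_I}-1\big)\le2\eta\Delta_I\,e^{-\eta\Delta_I}\,\mu(I_0).
\]
\end{lemma}
\begin{proof}
The gaps that get split form a forest under inclusion, with one node per query. Suppose that it is non-empty. Its leaves have disjoint intervals $(L_I,U_I)\subseteq[0,B]$, and the path from a leaf $I$ to its root has $d_I+1<4\eta\Delta_I$ nodes. These paths cover the forest, so it has fewer than $4\eta B$ nodes.

A final gap has $d_I\ge4\eta\Delta_I-1$, so $\mu(I)\le2^{-d_I}\mu(I_0)\le2e^{-2\eta\Delta_I}\mu(I_0)$. It remains to use $e^\delta-1\le\delta e^\delta$.
\end{proof}

\section{Optimal Distortion via Weighted Quantiles}\label{sec:upper}

\subsection{Mechanisms with Few Queries}

We need one external result.

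\begin{lemma}[{\cite[Theorem 1]{JMW20}}]\label{lem:stable}
For all rankings, all weights $w_i\ge0$ and every integer $\kappa\ge1$, there is a non-empty set $C$ of at most $\kappa$ alternatives with the following property. If $c_i$ is the favorite of agent $i$ in $C$, then for every $x\in A$,
\[
\sum_{i:\,x\succ_ic_i}w_i\le\frac{32}{\kappa}\sum_iw_i .
\]
\end{lemma}

The theorem in~\cite{JMW20} concerns agents of equal weight. Rational weights follow by replicating agents. Real weights follow by taking limits, as there are only finitely many sets $C$.

Our first mechanism has integer parameters $K\ge2$ and $q\ge1$. Put $r=m^{1/K}$.

\medskip\noindent\textbf{Mechanism} \textsc{Coarse}$(K,q)$.
\begin{enumerate}
\item Query every agent at position $1$, and let $B=\max_xL(x)$. If $B=0$, elect any alternative. Otherwise put $\eta=q/(8\sqrt rB)$, $\tau=1/(8r\eta)$ and $\psi(t)=\min\{1,t/\tau\}$.
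\item Obtain $C$ and the $c_i$ from Lemma~\ref{lem:stable}, with $w_i=v_i(1)$ and $\kappa=\lceil m/r\rceil$.
\item For $i=1,\dots,n$, let $\mu=\mu_i$ be as in \eqref{eq:mu}. For real $t<K$ let $\pi_t$ be the $r^{t-K}$-quantile of agent $i$, and let $\pi_K=m+1$.
\begin{enumerate}
\item Query $\pi_2,\pi_3,\dots,\pi_{K-1}$. Call $i$ \emph{light} if $v_i(\pi_2)\le\tau$, and \emph{heavy} otherwise.
\item If $i$ is light, query $c_i$. Her \emph{head} $H$ is the set of positions strictly above $\pi_2$.
\item If $i$ is heavy, take the largest integer $t<K$ with $v_i(\pi_t)>\tau$ and query $\pi_{t+1/2}$. Choose $u\in\{t,t+\frac12\}$ with $v_i(\pi_u)>\tau\ge v_i(\pi_{u+1/2})$. Her head $H$ is the set of positions strictly above $\pi_{u+1/2}$. Query the $(j\mu(H)/q)$-quantiles for $j=1,\dots,q-1$.
\item Run \textsc{Refine}$(i,\mu,\eta)$. Let $\hat G_i(x)=0$ if $i$ is light and $x\succ_ic_i$, and $\hat G_i(x)=G_i(x)$ otherwise. Set $\xi_i=\eta\hat G_i-\psi(L_i)$.
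\end{enumerate}
\item Elect an alternative of maximum certified welfare.
\end{enumerate}

\begin{theorem}\label{thm:coarse}
\textsc{Coarse}$(K,q)$ makes at most $K+2(q-1)$ value queries per agent, and its distortion is at most $1+44r+8\sqrt r\,(\ln m)/q$.
\end{theorem}

\begin{proof}
If $B=0$ then all values are zero, so let $B>0$. Note that $v_i(1)\le B$ and $\sum_iv_i(1)\le mB$. Steps 1 and 3(a) make at most $K-1$ queries per agent, and step 3(b) or 3(c) makes at most $q$. \textsc{Refine} makes fewer than $4\eta B<q$, hence at most $q-1$. This proves the first assertion.

Let $Z\ge B$ be the final certified welfare of the winner. Fix an agent $i$ and put $Y=\E_\mu\psi(L_i)$. Since $e^{-y}\le1-y/2$ on $[0,1]$, Lemma~\ref{lem:refine} gives
\begin{equation}\label{eq:coarse}
\E_\mu e^{\xi_i}\;\le\;\E_\mu e^{-\psi(L_i)}+\E_\mu\big(e^{\eta\hat G_i}-1\big)\;\le\;1-\frac Y2+2\eta\sum_I\Delta_I\,\mu(I_0).
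\end{equation}
The sum is over all gaps if $i$ is heavy, and over the gaps below $c_i$ if she is light. The position following $H$ is queried or equals $m+1$, so every root lies inside $H$ or below it. We bound the last term of \eqref{eq:coarse} in three parts.

\begin{itemize}
\item \emph{Gaps below the head.} Here $U_I\le\tau$, so $\Delta_I=\tau(\psi(U_I)-\psi(L_I))$. The root $I_0$ lies strictly between $\pi_t$ and $\pi_{t+1}$ for some integer $2\le t<K$, so $\mu(I_0)\le r^{t+1-K}\le rF(p_I)$. By Lemma~\ref{lem:layer}, these gaps contribute at most $2\eta r\tau Y=Y/4$.

\item \emph{Gaps in the head of a heavy agent.} Here $\mu(I_0)\le\mu(H)/q$. Moreover $\mu(H)\le r^{u+1/2-K}\le\sqrt rF(\pi_u)\le\sqrt r\,Y$, because $\psi(L_i)=1$ on the first $\pi_u$ positions. The drops sum to at most $B$, so these gaps contribute at most $2\eta B\sqrt r\,Y/q=Y/4$.

\item \emph{Gaps in the head of a light agent, below $c_i$.} Here $\mu(I_0)\le r^{2-K}=r^2/m$, and the drops sum to at most $v_{i,c_i}$. These gaps contribute at most $2\eta r^2v_{i,c_i}/m$.
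\end{itemize}

Thus Lemma~\ref{lem:pot} applies with $s_i=0$ for heavy agents and $s_i=2\eta r^2v_{i,c_i}/m$ for light agents. Every light agent was queried at $c_i$, so
\[
\sum_{i\text{ light}}v_{i,c_i}\le\sum_{c\in C}L(c)\le\frac{2m}{r}Z,\qquad\text{and hence}\qquad\sum_is_i\le4\eta rZ .
\]
Therefore $\sum_i\xi_i(x)\le4\eta rZ+\ln m$ for every $x$. As $\psi(t)\le8r\eta t$, we get
\[
\sum_i\hat G_i(x)\le8rL(x)+4rZ+\frac{\ln m}{\eta}\le\Big(12r+\frac{8\sqrt r\ln m}{q}\Big)Z .
\]
Finally, Lemma~\ref{lem:stable} gives $\sum_i(G_i(x)-\hat G_i(x))\le\sum_{i:\,x\succ_ic_i}v_i(1)\le32rB$. The theorem follows from \eqref{eq:sandwich}.
\end{proof}

\begin{corollary}\label{cor:coarse}
For all $k\ge1$, we have $\D(m,k)\le200\,m^{1/k}$.
\end{corollary}
\begin{proof}
For $k=1$, steps 1 and 4 alone have distortion at most $m$, since $\SW(x)\le\sum_iv_i(1)\le mB$ (as shown in~\cite{ABFV21}). For $k\ge2$ put $\lambda=(\ln m)/k$, $q=\lceil k/(4+4\lambda)\rceil$ and $K=k-2(q-1)$. Then $K>k\frac{1+2\lambda}{2+2\lambda}\ge1$, so $K\ge2$ and $\ln r=\lambda k/K\le\lambda+\frac12$. Also $(\ln m)/q\le4\lambda(1+\lambda)\le12e^{\lambda/2}$. Theorem~\ref{thm:coarse} bounds the distortion by $(1+44e^{1/2}+96e^{1/4})e^\lambda\le200\,m^{1/k}$.
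\end{proof}

\subsection{Mechanisms with Many Queries}

Our second mechanism has an integer parameter $2\le h\le m$. It tolerates a few alternatives whose welfare stays poorly known, and asks about these directly at the end. This is what replaces $\log m$ by $\log(m/h)$. Put $\theta=h/m$, $\sigma=2/h\le1$ and $\Lambda=\ln(em/h)\ge1$.

\medskip\noindent\textbf{Mechanism} \textsc{Fine}$(h)$.
\begin{enumerate}
\item Query every agent at positions $1,\dots,h$, and let $B=\max_xL(x)$. If $B=0$, elect any alternative. Otherwise put $\eta=h\Lambda/B$ and $\alpha_t=\theta\big((1+1/h)^t-1\big)$.
\item For $i=1,\dots,n$, let $\mu=\mu_i$ be as in \eqref{eq:mu}. Query the $\alpha_t$-quantile of agent $i$ for every integer $t\ge1$ with $\alpha_t\le1$. Run \textsc{Refine}$(i,\mu,\eta)$, and set $\xi_i=\eta(G_i-\sigma L_i)$.
\item Query every agent at every alternative in $S=\{x:\sum_i\xi_i(x)>\sigma\eta B+\Lambda\}$.
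\item Elect an alternative of maximum certified welfare.
\end{enumerate}

\begin{theorem}\label{thm:fine}
\textsc{Fine}$(h)$ makes at most $8h\ln(em/h)$ value queries per agent, and its distortion is at most $1+5/h$.
\end{theorem}

\begin{proof}
Again let $B>0$. After step 1 we have $v_i(1)\le B$ and $h\sum_iv_i(h)\le\sum_xL(x)\le mB$, that is, $\theta\sum_iv_i(h)\le B$.

Fix an agent $i$ at the end of her interview, and a gap $I$ with root $I_0$. Let $t\ge0$ be the largest integer with $\alpha_t\le F(p_{I_0})$. Then $F(p_{I_0})+\mu(I_0)<\alpha_{t+1}$, since otherwise $I_0$ would contain the $\alpha_{t+1}$-quantile. Hence
\[
\mu(I_0)\le\alpha_{t+1}-\alpha_t=(\alpha_t+\theta)/h\le(F(p_I)+\theta)/h .
\]
Let $\psi(z)=1-e^{-\sigma\eta z}$ and $\delta=\eta\Delta_I$. Since $\sigma\delta e^{-\delta}\le\sigma\delta e^{-\sigma\delta}\le1-e^{-\sigma\delta}$, Lemma~\ref{lem:refine} gives
\[
\mu(I)(e^\delta-1)e^{-\sigma\eta L_I}\le(F(p_I)+\theta)\,\sigma\delta e^{-\delta}e^{-\sigma\eta L_I}\le(F(p_I)+\theta)\big(\psi(U_I)-\psi(L_I)\big).
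\]
We sum over the gaps, all of which have $U_I\le v_i(h)$, and apply Lemma~\ref{lem:layer}:
\[
\E_\mu e^{\xi_i}=1-\E_\mu\psi(L_i)+\sum_I\mu(I)(e^{\eta\Delta_I}-1)e^{-\sigma\eta L_I}\le1+\theta\psi(v_i(h))\le1+\sigma\eta\theta v_i(h).
\]
By Lemma~\ref{lem:pot}, $\sum_x\exp(\sum_i\xi_i(x))\le me^{\sigma\eta B}$, so $|S|\le me^{-\Lambda}<h$. There are at most $\ln(1+1/\theta)/\ln(1+1/h)\le2h\Lambda$ quantiles, and \textsc{Refine} makes at most $4h\Lambda$ queries. The total is at most $2h+6h\Lambda\le8h\Lambda$.

Let $Z\ge B$ be the final certified welfare of the winner. If $x\in S$, then its welfare is known exactly, so $\SW(x)\le Z$. If $x\notin S$, then \eqref{eq:sandwich}, applied at the end of step 2, gives
\[
\SW(x)\le(1+\sigma)L(x)+\sigma B+\Lambda/\eta\le(1+5/h)Z.\qedhere
\]
\end{proof}

\subsection{Implementing \textsc{Fine} with Comparison Queries}\label{sec:comp}

Simulating each value query by a separate binary search would cost an extra factor of order $\log\log m$. The monotonicity of the values lets us avoid it.

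\begin{theorem}\label{thm:comp}
For unit-sum values and $0<\varepsilon\le1$, distortion $1+\varepsilon$ can be achieved with $O(\varepsilon^{-1}\log(m/\varepsilon))$ comparison queries per agent and no value queries.
\end{theorem}

\begin{proof}
Let $h\ge2$ be an integer, $\beta=1+1/h$ and $J=\lceil\log_\beta(hm)\rceil$. For agent $i$, the \emph{class} of $x$ is the least $j\in\{0,\dots,J\}$ with $v_{ix}\ge\beta^{-j}v_i(1)$, and we put $\hat v_{ix}=\beta^{-j}$. If there is no such $j$, the class is $J+1$ and $\hat v_{ix}=0$. Then $\hat v_i$ is consistent with $\succ_i$, and
\begin{equation}\label{eq:round}
v_i(1)\hat v_{ix}\le v_{ix}\le\beta v_i(1)\hat v_{ix}+\frac{v_i(1)}{hm}.
\end{equation}

We first show that any $k$ adaptive value queries to $\hat v_i$ can be answered with $O(k+J)$ comparisons. Position $1$ has class $0$, and we give position $m+1$ class $J+1$. The class $j$ of a new position lies between the classes $j'\le j''$ of the nearest positions of known class. One comparison with the top alternative tests whether $j$ is at most a given number. So doubling search from both ends finds $j$ with $O(1+\log_2(1+g))$ comparisons, where $g=\min\{j-j',j''-j\}$. Consider the sum of $\log_2(1+j''-j')$ over all pairs of consecutive positions of known class. It always lies in $[0,J+1]$, and the new position increases it by at least $\log_2(1+g)-1$. Hence the terms $\log_2(1+g)$ add up to at most $k+J+1$, as required.

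Next, query $\hat v_i$ at all positions $\lceil\beta^t\rceil\le m$, for $t=0,1,\dots$, and let $S_i=\sum_xL_i(x)\ge1$ be computed from these answers. Every gap has $|I|\le p_I/h$. Lemma~\ref{lem:layer}, with uniform $\mu$ and $\psi(z)=z$, gives $\sum_I|I|\Delta_I\le S_i/h$. Thus $S_i\le\sum_x\hat v_{ix}\le\beta S_i$. Summing \eqref{eq:round} over $x$, we get $v_i(1)S_i\le1\le\beta^3v_i(1)S_i$. So the values $w_{ix}=\hat v_{ix}/S_i$ satisfy
\[
w_{ix}\le\beta^3v_{ix}\qquad\text{and}\qquad v_{ix}\le\beta w_{ix}+\frac1{hm}.
\]
Now run \textsc{Fine}$(h)$ on $w$; if $h>m$, learn all of $w$ instead. Since $\max_x\SW(x)\ge n/m$, the distortion with respect to $v$ is at most $\beta^4(1+5/h)/(1-1/h)=1+O(1/h)$. We have used $O(h\log(hm))$ comparisons per agent, and it remains to take $h=\Theta(1/\varepsilon)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The bounds of this section hold for all mechanisms, in whatever order they make their queries. In each proof we fix the rankings, answer the queries, and choose the hidden values once the winner, always denoted by $a$, has been announced.

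\subsection{General Mechanisms with Unrestricted Valuations}

If position $p$ is answered with about $1/p$, then $k$ queries leave much room for hidden value. However, a mechanism can aim its queries so as to certify unusually high welfare for one alternative. Our adversary prevents this by discounting her answers, and the main work is to show that the discounts cost only a constant factor.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that $\D(m,k)\ge c\,m^{1/k}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $\lambda=\lfloor(\log_4m)/k\rfloor$ and $d=k\lambda$. We may assume that $\lambda\ge73$, as otherwise $m^{1/k}<4^{73}$. Fix a set $X$ of $4^d$ alternatives. For each $0\le\ell<d$, partition $X$ into $M_\ell=4^{d-\ell}$ \emph{$\ell$-blocks} of size $4^\ell$.

There is one agent for every tuple $(z_0,\dots,z_{d-1})$ in which $z_\ell$ is an $\ell$-block. For this agent, the \emph{level} of $x$ is the least $\ell$ with $x\in z_\ell$. The alternatives in none of her blocks form her \emph{tail}. She ranks the alternatives by increasing level, arbitrarily within a level, and puts the tail last. Level $\ell$ contains at least $4^\ell-\sum_{j<\ell}4^j\ge\frac23\,4^\ell$ alternatives.

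Consider a mechanism that makes at most $k$ queries per agent, without repetitions. We give each query a \emph{target}. A query in the tail has target $0$. For a query at level $\ell$ to agent $(z_0,\dots,z_{d-1})$, let $s$ be the number of level-$\ell$ queries made so far to all agents. For $j\le\ell$, let $b_j$ be the number of those made to agents whose $j$-block is $z_j$. These counts include the current query. The target is
\begin{equation}\label{eq:target}
4^{-\ell}\min\bigg\{1,\ \min_{0\le j\le\ell}\Big(\frac{2^{\ell-j}s}{b_jM_j}\Big)^2\bigg\}.
\end{equation}
We answer the query $(i,x)$ with the point of the current interval $[L_i(x),U_i(x)]$ that is nearest to its target, so the answers are consistent with the rankings. An answer larger than its target equals an earlier answer lower in the ranking. An answer smaller than its target equals an earlier answer higher in the ranking. By induction, every answer of an agent is
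\begin{itemize}
\item[(P1)] at most the largest target of her queries at or below that position, and
\item[(P2)] at least the smallest target of her queries at or above that position.
\end{itemize}

From now on, all quantities refer to the end of the execution. We may assume that every agent with $a$ in her tail was queried at position $1$. Otherwise her top value could be arbitrarily large, and the distortion would be unbounded. The following two claims are proved in the appendix.

\begin{claim}\label{cl:winner}
$L(a)\le4nk/4^d$.
\end{claim}

\begin{claim}\label{cl:room}
There is a set $N^*$ of at least $n/6$ agents such that every $i\in N^*$ has $a$ in her tail, and the sum of $U_i(x)$ over the alternatives $x$ outside her tail is at least $4^{\lambda-74}k/6$.
\end{claim}

Set $v_{ix}=U_i(x)$ if $i\in N^*$ and $x$ is outside her tail, and $v_{ix}=L_i(x)$ otherwise. These values agree with the rankings and with all answers, and $\SW(a)=L(a)$. By Claim~\ref{cl:room}, the average welfare over $X$ is at least $4^{\lambda-74}nk/(36\cdot4^d)$. By Claim~\ref{cl:winner}, the distortion is at least $4^{\lambda-74}/144$, and $4^\lambda\ge m^{1/k}/4$.
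\end{proof}

\subsection{General Mechanisms with Unit-Sum Valuations}

The next two bounds hold for unit-sum values, and hence also for unrestricted ones. In both proofs all agents have the same total value, so a common rescaling makes the values unit-sum. Replacing some consecutive unqueried values of an agent by their mean preserves her total, her answers and consistency with her ranking.

\begin{theorem}\label{thm:cyclic}
Let $k\ge1$, $m\ge32k$ and $s=\lfloor\log_2(m/(16k))\rfloor$. Even for unit-sum values, every mechanism with at most $k$ value queries per agent has distortion at least $1+\frac{s}{256(k+s)}$.
\end{theorem}

\begin{proof}
Take $m$ agents whose rankings are the cyclic shifts of one order, and answer according to $v_i(p)=1/\max\{p,8k\}$. All alternatives have the same welfare $V\le1+\ln(m/(8k))\le4s$. Consider the $s$ \emph{segments} of positions $(\ell,2\ell]$, for $\ell=8k\cdot2^b$ and $0\le b<s$. They lie within the first $m/2$ positions. Call an agent \emph{active} if she ranks $a$ below position $m/2$; at least $m/2$ agents are active. A \emph{run} of an agent is a maximal set of consecutive unqueried positions within one segment.

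For each $x$ we define a modified profile. Whenever $x$ is the $j$-th element of a run of an active agent, replace the first $j$ values of that run by their mean. The welfare of $a$ remains $V$. Consecutive values in $(\ell,2\ell]$ differ by at least $1/(4\ell^2)$, so this agent's value for $x$ gains at least $(j-1)/(8\ell^2)$.

Fix an active agent and add up her gains over all choices of $x$. A run of length $g$ gives at least $g(g-1)/(16\ell^2)$. A segment with $q$ queries has at most $q+1$ runs, of total length $\ell-q$. By the Cauchy--Schwarz inequality and $q\le k\le\ell/8$, it gives at least
\[
\frac{(\ell-q)(\ell-2q-1)}{16\ell^2(q+1)}\ge\frac1{32(q+1)} .
\]
The numbers $q+1$ sum to at most $k+s$ over the segments, so her total is at least $s^2/(32(k+s))$. Averaging over the $m$ alternatives, some $x$ has welfare at least $V+s^2/(64(k+s))$ in its modified profile. Dividing by $V\le4s$ completes the proof.
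\end{proof}

\begin{theorem}\label{thm:tree}
Even for unit-sum values, every mechanism with at most $k$ value queries per agent has distortion at least $\frac14m^{1/(4k+4)}$.
\end{theorem}

\begin{proof}
We may assume that $b=\lfloor m^{1/(4k+4)}\rfloor\ge2$. The complete $b$-ary tree with heights $0,\dots,4k+3$ has at most $m$ nodes, which we regard as alternatives. There is one agent per leaf. She ranks its ancestors first, from the leaf upwards, with value $b^{-\ell}$ at height $\ell$, and has value $0$ for everything else. We answer accordingly. Every node has welfare $1$, so $\SW(a)\le1$.

Group the heights into $2k+2$ pairs $\{2t,2t+1\}$. For each agent, at least $k+1$ pairs are \emph{free}: neither of her two ancestors at these heights is queried or equal to $a$. So some pair $\{2t,2t+1\}$ is free for at least half of all agents, and hence for at least half of the agents below some node $x$ of height $2t+1$. Averaging the two values of each such agent multiplies her value for $x$ by $(b+1)/2$. Then $\SW(x)\ge(b+1)/4$, while $\SW(a)$ is unchanged.
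\end{proof}

\begin{corollary}
For unit-sum values, the number of comparison queries per agent needed for any fixed distortion greater than $1$ is $\Theta(\log m)$. For $m^{-1/3}\le\varepsilon\le1$, the number needed for distortion $1+\varepsilon$ is $\Theta(\varepsilon^{-1}\log m)$.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:comp}. Two value queries simulate a comparison, so it suffices to bound the number $k$ of value queries from below. Theorem~\ref{thm:tree} covers fixed distortion and $\varepsilon\ge1/512$. Let $\varepsilon<1/512$. If $k>\sqrt m$, then $k=\Omega(\varepsilon^{-1}\log m)$ already. Otherwise Theorem~\ref{thm:cyclic} gives $k\ge s/(512\varepsilon)$ with $s=\Omega(\log m)$.
\end{proof}

\subsection{Putting the Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=\ln(2m/k)\ge\ln2$ and $y=\Lambda/k$, so that $e^y/2\le m^{1/k}\le2e^y$. We must show that $\D(m,k)-1=\Theta(e^y-1)$.

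\emph{Upper bound.} If $y>1/200$, then Corollary~\ref{cor:coarse} gives $\D(m,k)\le400e^y=O(e^y-1)$. Otherwise let $h_0=1/(100y)\in[2,m]$ and $h=\lfloor h_0\rfloor$. The function $t\ln(em/t)$ increases on $(0,m]$, and $\ln(50e\Lambda)\le\ln50+\Lambda\le7\Lambda$. Hence
\[
8h\ln(em/h)\le8h_0\ln(em/h_0)=\frac{8k}{100\Lambda}\big(\Lambda+\ln(50e\Lambda)\big)\le k .
\]
By Theorem~\ref{thm:fine}, $\D(m,k)-1\le5/h\le1000y\le1000(e^y-1)$.

\emph{Lower bound.} Let $c$ be as in Theorem~\ref{thm:lower}. If $ce^y\ge4$, that theorem gives $\D(m,k)-1\ge ce^y/4$. Otherwise $y=O(1)$, and it suffices to show that $\D(m,k)-1=\Omega(y)$. If $m\ge32k$, then $s\ge\Lambda/5$ in Theorem~\ref{thm:cyclic}, so $\D(m,k)-1\ge y/(256(5+y))=\Omega(y)$.

If $k<m<32k$, then $y=O(1/m)$. Take two agents whose values for the $j$-th alternative are $m+1-j$ and $j$, so that every alternative has welfare $m+1$. The first agent is not queried at some $x$. Lower her value for $x$ by $1$ if $x=a$, and raise it by $1$ otherwise. Her values remain consistent with her ranking, and the distortion is at least $1+1/(m+1)=1+\Omega(y)$.
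\end{proof}

\section{Conclusions and Directions for Future Research}

We have determined, up to absolute constants and for every budget of value queries, how far the optimal deterministic distortion is from $1$. Three questions lie outside this result.

The first concerns small electorates. The bound of Ebadian and Shah holds with $\min\{n,m\}$ in place of $m$, whereas our potential pays a term $\ln m$. We do not know whether distortion $O(n^{1/k})$ is possible, uniformly in $k$, when $m$ is unbounded. The second concerns unit-sum values with few queries, where Corollary~\ref{cor:coarse} and Theorem~\ref{thm:tree} determine the exponent of $m$ only up to a constant factor. The third concerns adaptivity. Our mechanisms interview the agents one at a time, and it would be useful to know whether a few rounds of simultaneous queries can do as well.

\appendix
\section{Missing Proofs from Section~\ref{sec:lower}}

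Let $n_\ell$ be the total number of level-$\ell$ queries, so that $\sum_\ell n_\ell\le nk$.

\subsection*{Proof of Claim~\ref{cl:winner}}

By (P1), $L_i(a)$ is at most the sum of the targets of the queries to $i$ at or below $a$. If such a query is at level $\ell$, then $a$ lies in the $j$-block of $i$ for some $j\le\ell$. Fix $j\le\ell$, and consider in chronological order the level-$\ell$ queries to agents whose $j$-block contains $a$. By \eqref{eq:target}, the $b$-th of them has target at most $4^{-\ell}\min\{1,(\beta/b)^2\}$, where $\beta=2^{\ell-j}n_\ell/M_j$. Their targets therefore sum to at most
\[
4^{-\ell}\int_0^\infty\min\{1,(\beta/b)^2\}\,db=2\beta\,4^{-\ell}=2\cdot2^{j-\ell}\,n_\ell/4^d .
\]
Summing over $j\le\ell$ and then over $\ell$ gives at most $4nk/4^d$. \qed

\subsection*{Proof of Claim~\ref{cl:room}}

\paragraph{Choice of $N^*$.} Keep the completed execution fixed, and draw an agent uniformly at random. Her blocks $z_0,\dots,z_{d-1}$ are independent and uniform. For $j\le\ell$, let $\rho_{j\ell}$ be $M_j/n_\ell$ times the total number of level-$\ell$ queries to agents whose $j$-block is $z_j$ (and $0$ if $n_\ell=0$). This is a function of $z_j$ alone, with mean at most $1$. Put
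\[
Q_\ell=\sum_{j<\ell}(\ell-j)2^{j-\ell}\rho_{j\ell},\qquad\qquad Y=\sum\ln\frac{n_\ell}{s}+\frac1\lambda\sum_{\ell<d}Q_\ell .
\]
The first sum in $Y$ is over the agent's queries outside her tail, each with its own level $\ell$ and counter $s$. Over all agents, these sums total $\sum_\ell\ln(n_\ell^{n_\ell}/n_\ell!)\le nk$. Since $\E Q_\ell\le2$ and $d=k\lambda$, we have $\E Y\le3k$.

A \emph{pattern} is a sequence of integers $0=\ell_1<\dots<\ell_\kappa<d$ with $1\le\kappa\le k$. Put $\ell_0=-1$ and $\ell_{\kappa+1}=d$, and for $1\le t\le\kappa$ define
\[
u_t=\ell_{t+1}-\ell_t-\lambda,\qquad\qquad P_t=\sum_{\ell_{t-1}<j\le\ell_t}2^{j-\ell_t}\rho_{j,\ell_t}.
\]
Let
\[
R=\sum_{\text{patterns}}\ \prod_{t=1}^\kappa(1+P_t)(1+|u_t|)\,4^{-|u_t|/8}.
\]
For a fixed pattern, the $P_t$ depend on disjoint sets of blocks. So they are independent, and each has mean at most $2$. A pattern is determined by $(u_1,\dots,u_\kappa)$, and
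\[
\sum_{u\in\mathbb Z}(1+|u|)4^{-|u|/8}=2(1-2^{-1/4})^{-2}-1<80 .
\]
Hence $\E R\le\sum_{\kappa=1}^k240^\kappa\le2\cdot240^k$.

By Markov's inequality, each of the events $Y>12k$ and $R>4^{6k}$ has probability at most $1/4$. The probability that $a$ is outside the agent's tail is at most $\sum_{\ell<d}4^{\ell-d}\le1/3$. Let $N^*$ consist of the agents for whom none of these three events occurs. Then $|N^*|\ge n/6$.

\paragraph{The pattern of an agent.} Fix $i\in N^*$; she was queried at level $0$. For each level at which she was queried, consider the smallest target of her queries at that level. Let $0=\ell_1<\dots<\ell_\kappa$ be the levels at which this number is strictly smaller than at all her queried levels of smaller index. This is a pattern. Write the smallest target at level $\ell_t$ as $4^{-\ell_t-\gamma_t}$, where $\gamma_t\ge0$, and put
\[
\Gamma=\sum_{t=1}^\kappa\gamma_t,\qquad\qquad W=\sum_{t=1}^\kappa4^{u_t-\gamma_t}.
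\]
By (P2), every $x$ of level $\ell_{t+1}-1$ has $U_i(x)\ge4^{-\ell_t-\gamma_t}$, and there are at least $4^{\ell_{t+1}}/6$ such alternatives. So the sum in the claim is at least $4^\lambda W/6$. It remains to prove that $W\ge4^{-74}k$.

\paragraph{Large discounts force irregular spacing.} Consider the query that defines $\gamma_t$, with level $\ell=\ell_t$ and counter $s$. By \eqref{eq:target}, $s\le n_\ell$ and $b_jM_j\le n_\ell\rho_{j\ell}$, we have
\[
4^{\gamma_t/2}\le\frac{n_\ell}{s}\Big(1+\sum_{j\le\ell}2^{j-\ell}\rho_{j\ell}\Big).
\]
The terms with $j>\ell_{t-1}$ sum to $P_t$, and for $t=1$ there are no others. For $t\ge2$, let $g=\ell_t-\ell_{t-1}\ge1$. The other terms have $\ell-j\ge g$, so they sum to at most $Q_\ell/g$. Since $\lambda\le g+|u_{t-1}|\le g(1+|u_{t-1}|)$, this is at most $(1+|u_{t-1}|)Q_\ell/\lambda$. With the convention $u_0=0$, we obtain
\[
4^{\gamma_t/2}\le\frac{n_\ell}{s}\,e^{Q_\ell/\lambda}\,(1+P_t)(1+|u_{t-1}|).
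\]
Multiplying over $t$ gives $4^{\Gamma/2}\le e^YR\cdot4^{\sum_t|u_t|/8}$. As $Y\le12k$ and $R\le4^{6k}$,
\begin{equation}\label{eq:gamma}
\Gamma\le36k+\frac14\sum_t|u_t| .
\end{equation}

\paragraph{Conclusion.} We have $\sum_tu_t=(k-\kappa)\lambda\ge0$. Using $4^z\ge\max\{z,0\}$ for real $z$, we get
\[
\sum_t|u_t|\le2\sum_t\max\{u_t,0\}\le2\sum_t\big(\gamma_t+4^{u_t-\gamma_t}\big)=2\Gamma+2W .
\]
With \eqref{eq:gamma}, this yields $\Gamma\le72k+W$. Finally, since $\lambda\ge73$,
\[
4^{73}W\ge\sum_t(u_t-\gamma_t+73)=(k-\kappa)\lambda+73\kappa-\Gamma\ge73k-\Gamma\ge k-W .
\]
Hence $W\ge4^{-74}k$. \qed

\end{document}
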